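\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Fair Division with Two-Sided Preferences\\ via a Single Picking Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the assignment of participants to teams when each side has preferences over the other and the teams' additive values may have either sign.
Igarashi, Kawase, Suksompong, and Sumita proved that envy-freeness up to one participant (EF1), swap stability, and individual stability can always be achieved together in polynomial time.
We give a short, self-contained proof of their theorem.
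It runs serial dictatorship once, along a picking sequence that depends only on the numbers of teams and participants, and it never separates goods from chores.
The only subroutine is unweighted bipartite matching.
\end{abstract}

\section{Introduction}

A company is about to place its summer interns in project teams.
An intern may be an asset to one team and a burden to another, and the interns have their own views on where they would like to work.
Can the company treat the teams fairly, while leaving no trade or transfer that everyone concerned would welcome?

The main theorem of \citet{IKSS24} says that it can.
Fairness here is \emph{envy-freeness up to one participant (EF1)}, and the absence of such trades and transfers is called \emph{swap stability} and \emph{individual stability}, respectively.
Two features of the model keep an ordinary round-robin draft from delivering these properties.
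The first is ties: a team that chooses carelessly between equally good participants may leave a beneficial swap behind.
The second is mixed signs: the team that picks first may take the only asset, while the team that picks last is left with the only burden.

The original proof handles ties by optimizing over weighted matchings in two stages.
It handles signs by dividing the participants into two groups, allocating each group with a guarantee weaker than EF1, and showing that the union of the two allocations is fair and stable.
Can one do without this division, and thus without the work of putting the parts back together?

\subsection{Our Results}

In Section~\ref{sec:main}, we prove the full theorem \citep[Thm.~3.9]{IKSS24}, with arbitrary real values, ties on both sides, and polynomial running time.\footnote{Statement numbers refer to the full version of that paper, arXiv:2206.05879.}
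We put all participants in one pool, add dummies of value zero, and use the picking sequence
\[
(1,2,\dots,n)^{m+1}\,(n,\dots,2,1)^{m+1},
\]
where $n$ is the number of teams, $m$ is the number of participants, and exponents denote repetition.
Any two teams alternate in this sequence, except once at the midpoint.
The usual pairing of their picks therefore leaves only two picks unpaired.
One is next to the midpoint, where the dummies force it to have a harmless sign, and the other is the one that EF1 allows us to remove.
Stability holds because the whole allocation comes from one serial dictatorship.

Table~\ref{table:comparison} lists the steps of the original proof that are thereby removed or replaced.
The companion theorem on balanced allocations \citep[Thm.~3.2]{IKSS24} is no longer a prerequisite, although we recover it in a few lines as well.
We do not claim a better running time.

\begin{table}[t]
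\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{0.56\textwidth}|p{0.35\textwidth}|}
\hline
\textbf{Original proof} & \textbf{This proof} \\ \hline\hline
Split the participants by sign, then pad and allocate each group & One pool and one run \\ \hline
Optimize the teams' values, pass to an equality graph, and minimize a sum of ranks, using weighted matchings & One deletion rule for both sides, using unweighted matchings \\ \hline
Prove EF[1,1] for each group, then combine into EF1 & Read off EF1 from the sequence \\ \hline
Show that the first group goes only to teams that value its members nonnegatively & Not needed \\ \hline
Rule out swaps between the two groups & Not needed \\ \hline
\end{tabular}
\caption{The proof of \citet{IKSS24} compared with the proof in Section~\ref{sec:main}.}
\label{table:comparison}
\end{table}

\subsection{Related Work}

The closest work is that of \citet{IKSS24}, from which we keep two ideas: matching participants to team slots lexicographically in picking order, and viewing a deviation as a swap with a dummy.
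They break the remaining ties by a sum of ranks.
Breaking them lexicographically over the participants, as we do, appears in the later work of \citet{IKKSSY25}, inside a loop that gradually enlarges the set of teams for which each participant is eligible.
That algorithm returns a balanced allocation satisfying a relaxation called team-justified EF1, so it does not yield the theorem considered here.
The matching rule itself is serial dictatorship with indifferences, which goes back to \citet{Svensson94}; see \citet{Cechlarova16} for a many-to-many version.
Accordingly, we claim no novelty for Lemma~\ref{lem:sd}, which we nevertheless prove in full.

Using opposite orders for goods and chores is the idea behind the \emph{double round-robin algorithm} of \citet{ACIW22}, and pairing consecutive picks is the standard analysis of round-robin (see, e.g., \citealp{CKMPSW19}).
Double round-robin also uses dummies, but it begins by setting apart the items that are chores for everyone, as do recent algorithms for mixed goods and chores \citep{Aziz26,Teh26}.
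Our contribution is the observation that, with enough dummies, the two orders can be joined into one fixed sequence over all participants, after which all three properties follow from a single matching.

\section{Preliminaries}

There is a set $T=\{1,\dots,n\}$ of teams and a set $P$ of $m$ participants.
Participant~$p$ ranks the teams by a complete and transitive relation $\succsim_p$.
Team~$i$ has a value $v_i(p)\in\mathbb{R}$ for each participant~$p$, and values a set~$S$ at $v_i(S)=\sum_{p\in S}v_i(p)$.
An \emph{allocation} $A=(A_1,\dots,A_n)$ places every participant in exactly one team, with $A_i$ denoting the members of team~$i$.
It is \emph{balanced} if no two teams differ in size by more than one.

\begin{definition}
An allocation $A$ is \emph{EF1} if, for every ordered pair of distinct teams $i,j$, one can choose $X\subseteq A_i$ and $Y\subseteq A_j$ with $|X|+|Y|\le 1$ so that $v_i(A_i\setminus X)\ge v_i(A_j\setminus Y)$.
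Relaxing the size condition to $|X|\le 1$ and $|Y|\le 1$ gives \emph{EF[1,1]}.
\end{definition}

EF1 is due to \citet{LMMS04} and \citet{Budish11} for goods and to \citet{ACIW22} for mixed signs; EF[1,1] is due to \citet{Shoshan23}.

\begin{definition}
A \emph{swap} exchanges two participants in different teams.
It is \emph{beneficial} if, among these two participants and their two teams, nobody loses and somebody strictly gains.
A \emph{deviation} moves one participant to another team.
It is \emph{beneficial} if she strictly gains and neither her old team nor her new team loses.
An allocation is \emph{swap stable} if no swap is beneficial, and \emph{individually stable} if no deviation is beneficial.
\end{definition}

We use one outside fact: in polynomial time, one can find a perfect matching in a bipartite graph or determine that there is none \citep{HK73}.
The only operation that our algorithm performs on values is comparison.

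\section{EF1 and Stability}
\label{sec:main}

Our goal in this section is the following result.

\begin{theorem}[\citealp{IKSS24}]
\label{thm:main}
Every instance has an allocation that is EF1, swap stable, and individually stable, and such an allocation can be found in polynomial time.
\end{theorem}

We first explain how to run a picking sequence in the presence of ties.
Suppose that we have $N$ participants and a sequence of teams $t_1,\dots,t_N$.
Create \emph{slots} $1,\dots,N$, where slot~$s$ belongs to team~$t_s$.
A perfect matching between slots and participants then determines an allocation.
Slot~$s$ compares its edges by $v_{t_s}$, and participant~$p$ compares her edges by applying $\succsim_p$ to the teams that own the slots.
Each vertex compares two perfect matchings by its own edges in them.
Algorithm~\ref{alg:sd} lets the vertices narrow down the perfect matchings one after another.

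\begin{algorithm}[ht]
\caption{Serial dictatorship along $t_1,\dots,t_N$}
\label{alg:sd}
Let $G$ be the complete bipartite graph between the slots and the participants\;
\ForEach{vertex $u$, taking the slots $1,\dots,N$ first and then the participants in any order}{
  Let $e_u$ be a best edge for $u$ among its edges that lie in some perfect matching of $G$\;
  Delete from $G$ the edges at $u$ that $u$ finds strictly worse than $e_u$\;
}
\Return a perfect matching $\mu$ of $G$\;
\end{algorithm}

\begin{lemma}
\label{lem:sd}
Algorithm~\ref{alg:sd} runs in polynomial time.
If $x_s$ denotes the participant that it matches to slot~$s$, then
\begin{itemize}
\item[(a)] $v_{t_s}(x_s)\ge v_{t_s}(x_r)$ whenever $s<r$;
\item[(b)] the resulting allocation is swap stable.
\end{itemize}
\end{lemma}

\begin{proof}
A perfect matching containing $e_u$ survives $u$'s turn, so $G$ always has a perfect matching.
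Each of the $2N$ turns takes at most $N$ matching tests, one for each edge at $u$.

Let $\mu'$ be any perfect matching of the complete graph.
We claim that \emph{the first vertex $u$ that is not indifferent between $\mu$ and $\mu'$, if there is one, prefers $\mu$}.
Indeed, no earlier vertex deleted its edge in $\mu$, so none deleted its equally good edge in $\mu'$.
Thus $\mu'$ is intact at the start of $u$'s turn, and $e_u$ is at least as good for $u$ as its edge in $\mu'$.
Its edge in $\mu$ survives the turn, and so is at least as good as $e_u$.

Now obtain $\mu'$ from $\mu$ by exchanging $x_s$ and $x_r$, where $s<r$.
Only the vertices $s,r,x_s,x_r$ are affected.
Slot~$s$ comes first among them, so by the claim it does not gain, which is~(a).
If $t_s\ne t_r$, then by additivity each of these two teams gains or loses exactly as its slot does.
By the claim, if any of the four vertices gains then another one loses, which gives~(b).
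\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add \emph{dummies}, who are worth $0$ to all teams and have no strict preferences, until there are $N=2n(m+1)$ participants.
Run Algorithm~\ref{alg:sd} along the sequence
\[
(1,2,\dots,n)^{m+1}\,(n,\dots,2,1)^{m+1},
\]
and call the resulting allocation $B$.
We return the allocation $A$ obtained from $B$ by discarding the dummies, which changes no team's value for any bundle.
This takes polynomial time.
Since a team owns $m+1$ slots in each half of the sequence, \emph{every team holds a dummy in each half}.

\medskip\noindent\textbf{Stability.}
A beneficial swap in $A$ is also one in $B$.
A beneficial deviation of $p$ to team~$j$ in $A$ gives a beneficial swap in $B$ between $p$ and a dummy of team~$j$.
Lemma~\ref{lem:sd}(b) excludes both.

\medskip\noindent\textbf{EF1.}
Fix distinct teams $i$ and $j$, and list their slots in order, with a bar at the midpoint:
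\begin{align*}
(i\,j)\cdots(i\,j)\ \ &\big|\ \ \underset{c}{j}\ (i\,j)\cdots(i\,j)\ \underset{z}{i} &&\text{if } i<j,\\[1ex]
\underset{z}{j}\ (i\,j)\cdots(i\,j)\ \underset{c}{i}\ \ &\big|\ \ (i\,j)\cdots(i\,j) &&\text{if } i>j.
\end{align*}
Here $c$ and $z$ name the occupants of the two unpaired slots.
In each pair $(i\,j)$, Lemma~\ref{lem:sd}(a) says that team~$i$ values its own participant at least as much as that of team~$j$.
If $i<j$, then team~$i$ holds a dummy before $c$, so the same lemma gives $v_i(c)\le 0$.
Summing over the pairs, we get
\[
v_i(B_i\setminus\{z\})\ \ge\ v_i(B_j\setminus\{c\})\ \ge\ v_i(B_j).
\]
If $i>j$, then team~$i$ holds $c$ before a dummy, so $v_i(c)\ge 0$ and
\[
v_i(B_i)\ \ge\ v_i(B_i\setminus\{c\})\ \ge\ v_i(B_j\setminus\{z\}).
\]
In either case, any envy of $i$ toward $j$ in $A$ disappears once $z$ is removed; if $z$ is a dummy, no removal is needed.
\end{proof}

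Without the dummies and the reversal, the same pairing yields the balanced version.

\begin{theorem}[\citealp{IKSS24}]
Every instance has an allocation that is balanced, EF[1,1], and swap stable, and such an allocation can be found in polynomial time.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:sd} on $P$ along the first $m$ terms of $1,\dots,n,1,\dots,n,\dots$.
The allocation is balanced, and it is swap stable by Lemma~\ref{lem:sd}(b).
The slots of two teams $i$ and $j$ alternate.
Pairing each slot of $i$ with the next slot of $j$ therefore leaves at most the first slot of $j$ and the last slot of $i$ unpaired.
Removing the occupants of the unpaired slots and summing Lemma~\ref{lem:sd}(a) over the pairs gives EF[1,1].
\end{proof}

\section{Conclusion}

We have shown that one serial dictatorship, run along a round-robin sequence followed by its mirror image, achieves EF1, swap stability, and individual stability for additive values of any sign.
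Lemma~\ref{lem:sd} holds for every sequence, so other sequences may combine stability with other fairness guarantees.
For instance, \citet{Teh26} proved that weighted EF1 can be attained for mixed goods and chores under one-sided preferences.
Our pairing relies on two teams alternating and does not cover unequal entitlements.
It would be interesting to know whether the two stability conditions can be added in that setting.

\begin{thebibliography}{99}

\bibitem[Aziz et~al.(2022)]{ACIW22}
H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh.
Fair allocation of indivisible goods and chores.
\emph{Autonomous Agents and Multi-Agent Systems}, 36(1):3, 2022.

\bibitem[Aziz et~al.(2026)]{Aziz26}
H.~Aziz, X.~Bu, X.~Lu, S.~Mackenzie, M.~Suzuki, B.~Tao, and T.~Walsh.
Best-of-both-worlds fairness for mixed goods and chores.
arXiv:2607.10232, 2026.

\bibitem[Budish(2011)]{Budish11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
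\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Caragiannis et~al.(2019)]{CKMPSW19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7(3):12, 2019.

\bibitem[Cechl\'arov\'a et~al.(2015)]{Cechlarova16}
K.~Cechl\'arov\'a, P.~Eirinakis, T.~Fleiner, D.~Magos, D.~Manlove, I.~Mourtos, E.~Ocel\'akov\'a, and B.~Rastegari.
Pareto optimal matchings in many-to-many markets with ties.
arXiv:1507.02866, 2015.

\bibitem[Hopcroft and Karp(1973)]{HK73}
J.~E. Hopcroft and R.~M. Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
\emph{SIAM Journal on Computing}, 2(4):225--231, 1973.

\bibitem[Igarashi et~al.(2024)]{IKSS24}
A.~Igarashi, Y.~Kawase, W.~Suksompong, and H.~Sumita.
Fair division with two-sided preferences.
\emph{Games and Economic Behavior}, 147:268--287, 2024. arXiv:2206.05879.

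\bibitem[Igarashi et~al.(2025)]{IKKSSY25}
A.~Igarashi, N.~Kamiyama, Y.~Kawase, W.~Suksompong, H.~Sumita, and Y.~Yokoi.
Two-sided fairness in many-to-one matching.
arXiv:2509.24111, 2025.

\bibitem[Lipton et~al.(2004)]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proceedings of the 5th ACM Conference on Electronic Commerce (EC)}, pages 125--131, 2004.

\bibitem[Shoshan et~al.(2023)]{Shoshan23}
H.~Shoshan, N.~Hazon, and E.~Segal-Halevi.
Efficient nearly-fair division with capacity constraints.
In \emph{Proceedings of the 22nd International Conference on Autonomous Agents and Multiagent Systems (AAMAS)}, 2023.

\bibitem[Svensson(1994)]{Svensson94}
L.-G. Svensson.
Queue allocation of indivisible goods.
\emph{Social Choice and Welfare}, 11(4):323--330, 1994.

\bibitem[Teh(2026)]{Teh26}
N.~Teh.
Weighted fair division of indivisible mixed manna.
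arXiv:2609.01580, 2026.

\end{thebibliography}

\end{document}
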